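\documentclass[a4paper,11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate,esint}
\usepackage[margin=3cm]{geometry}
\usepackage[hidelinks]{hyperref}
\allowdisplaybreaks
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{alphtheorem}{Theorem}
\renewcommand{\thealphtheorem}{\Alph{alphtheorem}}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\R}{\mathbb{R}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Lp}{\mathrm{L}}
\newcommand{\W}{\mathrm{W}}
\newcommand{\C}{\mathrm{C}}
\newcommand{\BV}{\mathrm{BV}}
\newcommand{\GBV}{\mathrm{GBV}}
\newcommand{\Acal}{\mathcal{A}}
\newcommand{\Bcal}{\mathcal{B}}
\newcommand{\Ecal}{\mathcal{E}}
\newcommand{\Fcal}{\mathcal{F}}
\newcommand{\Fbar}{\overline{\mathcal{F}}}
\newcommand{\Jcal}{\mathcal{J}}
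\newcommand{\Pcal}{\mathcal{P}}
\newcommand{\Tcal}{\mathcal{T}}
\newcommand{\Hd}{\mathcal{H}^{d-1}}
\newcommand{\Ld}{\mathcal{L}^d}
\newcommand{\one}{\mathbf{1}}
\newcommand{\ud}{\underline{d}}
\newcommand{\Dt}{\widetilde{D}}
\newcommand{\ut}{\widetilde{u}}
\newcommand{\restrict}{\mathbin{\llcorner}}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Lip}{Lip}
\DeclareMathOperator{\Per}{Per}

\title[Energies with arbitrary wells]{Sharp-interface limits and relaxation for energies with arbitrary wells}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We compute the $\Gamma$-limit in $\Lp^1(\Omega;\R^m)$ of
\[
\Ecal_\eps[u]=\int_\Omega \eps^{-1}g(x,u)^2+\eps\, h(x,u,\nabla u)^2\dd x
\]
for every smooth potential $g^2$ satisfying a mild condition at infinity and for general anisotropies $h$ of linear growth. Nothing is assumed about the wells $\{g(x,\cdot)=0\}$: there may be infinitely many of them, and they may move, merge and change dimension with $x$. For the same weights $g$ we compute, on the whole of $\Lp^1$, the relaxation of the partially coercive functionals which Rindler \& Shaw [\emph{SIAM J.\ Math.\ Anal.} 52 (2020)] treated on $\BV$, and so identify the limiting space whose description they left open. Examples show that the Cauchy--Schwarz bound linking the two problems can be off by an arbitrarily large factor, and that no order of differentiability independent of the dimensions can replace smoothness. The proof combines a ball construction in the target space with a Sard-type estimate that straightens the wells.
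\end{abstract}

\maketitle

\section{Introduction}

The gradient theory of phase transitions leads to the problem of finding the $\Gamma$-limit, as $\eps\downarrow0$, of
\begin{equation}\label{eq:E}
\Ecal_\eps[u]:=\int_\Omega \eps^{-1}g(x,u)^2+\eps\, h(x,u,\nabla u)^2\dd x,\qquad u\in\W^{1,2}(\Omega;\R^m),
\end{equation}
on a bounded Lipschitz domain $\Omega\subset\R^d$, $d\ge2$. The zeros of the weight $g(x,\cdot)\geq0$, called \emph{wells}, are the preferred states at $x$, and $h$ grows linearly in its last argument. A companion problem is to find the relaxation
\[
\Fcal_{**}[u]:=\inf\Bigl\{\liminf_{j\to\infty}\Fcal[u_j]\colon u_j\in\W^{1,1}(\Omega;\R^m),\ u_j\to u\text{ in }\Lp^1\Bigr\}
\]
of a functional $\Fcal[u]:=\int_\Omega f(x,u,\nabla u)\dd x$ whose integrand is \emph{partially coercive}:
\begin{equation}\label{eq:pc}
g(x,y)|A|\le f(x,y,A)\le Cg(x,y)(1+|A|).
\end{equation}
The two are linked by the Cauchy--Schwarz inequality $\Ecal_\eps\ge2\Fcal$ for $f=gh$. In this paper we solve both problems on the whole of $\Lp^1(\Omega;\R^m)$ for smooth potentials $g^2$, with no hypothesis on the structure of the wells.

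For $h=|A|$ and finitely many fixed wells, the limit of~\eqref{eq:E} was found in~\cite{MM,Mod,Ste,FT,Bal}. Wells which are curves or manifolds appear in~\cite{Ste,LPW}. Ambrosio~\cite{Amb} studied general compact sets of wells, still with $h=|A|$ and $g$ independent of $x$, by passing to the quotient of $\R^m$ under the degenerate distance induced by $g$. Moving wells were treated by Bouchitt\'e~\cite{Bou} for $m=1$, and by Cristoferi \& Gravina~\cite{CG} for finitely many points in $\R^m$ under structural conditions on the potential; see~\cite{DDFS} for a recent second-gradient analogue. For two fixed wells and anisotropic $h$, Barroso \& Fonseca~\cite{BF} obtained the surface tension from a $d$-dimensional cell problem, and Poliakovsky~\cite{Pol} proved upper and lower bounds for very general energies, the former at $\BV$-maps. To our knowledge, no earlier result covers arbitrary wells once they depend on $x$, or once $h$ is a general anisotropy.

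The relaxation $\Fcal_{**}$ has been computed at maps $u\in\BV(\Omega;\R^m)$. Fonseca \& M\"uller~\cite{FM} (see also~\cite{FL}) did so under uniform continuity conditions in $x$, with a surface density $K_f$ given by a cell problem in which $x$ is frozen. Rindler \& Shaw~\cite{RS}, building on~\cite{RS19}, removed these conditions and obtained a less explicit density $H_f\le K_f$. Their paper, which is motivated by~\eqref{eq:E}, leaves three matters unsettled. First, maps of finite energy need not lie in $\BV$, and the right limiting space is not identified. Secondly, it asks when $H_f=K_f$. Thirdly, it describes the Cauchy--Schwarz bound as usually optimal, but does not compute the $\Gamma$-limit.

We assume throughout that $g\colon\overline\Omega\times\R^m\to[0,\infty)$ is continuous and that, for some $R,C>0$:
\begin{enumerate}
\item[(G1)] $0<g(x,y)\le Cg(x,ty)$ whenever $x\in\overline\Omega$, $|y|\ge R$ and $t\ge1$;
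\item[(G2)] $C^{-1}W^\alpha\le g\le CW^\alpha$ on $\overline\Omega\times\{|y|\le R\}$, for some non-negative $W\in\C^\infty(\R^d\times\R^m)$ and some $\alpha\ge1/2$.
\end{enumerate}
Condition (G1) is the monotonicity condition of~\cite{RS} together with boundedness of $Z:=\{g=0\}$. Condition (G2) holds whenever $g^2$ is the restriction of a smooth non-negative function, so $Z$ may be any compact set. It also holds for $\dist(y,\mathcal N)^p$, where $\mathcal N$ is a smooth closed manifold and $p\ge1$. A simple example of the behaviour allowed is $g(x,y)=\bigl||y|^4-2(y_1^2-y_2^2)-x_1\bigr|$, $y\in\R^2$, where two closed curves of wells merge as $x_1$ passes through zero.

The cost of passing from $a$ to $b$ at the point $x$ is measured by the degenerate distance
\[
d^g_x(a,b):=\inf\Bigl\{\int_0^1g(x,\gamma)|\gamma'|\dd t\colon\gamma\text{ Lipschitz},\ \gamma(0)=a,\ \gamma(1)=b\Bigr\}.
\]
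We say that $u_j\to u$ \emph{modulo the wells} if $d_x^g(u_j(x),u(x))\to0$ in measure. This is weaker than convergence in $\Lp^1$. Let $\Tcal$ be the class of Lipschitz functions $\varphi\colon\overline\Omega\times\R^m\to\R$ for which there is $\delta>0$ such that every $\varphi(x,\cdot)$ is locally constant on $\{g(x,\cdot)<\delta\}$. Our limiting space, modelled on the usual space $\GBV$~\cite{AFP} and on~\cite{Amb}, is
\[
\GBV_g:=\bigl\{u\in\Lp^1(\Omega;\R^m)\colon\varphi(\cdot,u)\in\BV(\Omega)\text{ for every }\varphi\in\Tcal\bigr\}.
\]
By Proposition~\ref{prop:fine}, each $u\in\GBV_g$ has a rectifiable jump set $\Jcal_u$, with normal $n_u$ and traces $u^\pm(x)$ that are unique up to $d_x^g$-distance zero. It has a gradient $\nabla u$ and a Cantor part $D^cu$ on the set $\Pcal_u$ where it has an approximate limit $\ut(x)$ which is not a well.

For a unit vector $\nu$, let $Q_\nu$ be a centred unit cube with two faces orthogonal to $\nu$. Let $\Acal(a,b,\nu)$ consist of the Lipschitz maps $\psi\colon\R^d\to\R^m$ which equal $a$ for $z\cdot\nu\le-1/2$, equal $b$ for $z\cdot\nu\ge1/2$, and are $1$-periodic along the edges of $Q_\nu$ orthogonal to $\nu$. With $f^\infty$ and $h^\infty$ denoting recession functions (see Section~\ref{sec:integrands}), the cell formulae of~\cite{BF,FM} read
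\begin{align*}
\sigma(x,a,b,\nu)&:=\inf\Bigl\{\int_{Q_\nu}\eta^{-1}g(x,\psi)^2+\eta\,h^\infty(x,\psi,\nabla\psi)^2\dd z\colon\psi\in\Acal(a,b,\nu),\ \eta>0\Bigr\},\\
K_f(x,a,b,\nu)&:=\inf\Bigl\{\int_{Q_\nu}f^\infty(x,\psi,\nabla\psi)\dd z\colon\psi\in\Acal(a,b,\nu)\Bigr\}.
\end{align*}
Our main results are the following.

\begin{alphtheorem}\label{thmA}
Let $g$ satisfy \textup{(G1)} and \textup{(G2)}. Let $h\colon\overline\Omega\times\R^m\times\R^{m\times d}\to\R$ be continuous, have a recession function, and satisfy $C^{-1}|A|\le h(x,y,A)\le C(1+|A|)$. Define
\[
\Ecal_0[u]:=\int_{\Jcal_u}\sigma(x,u^-,u^+,n_u)\dd\Hd\quad\text{if }u\in\GBV_g\text{ and }g(\cdot,u)=0\text{ a.e.},
\]
and $\Ecal_0[u]:=\infty$ for all other $u\in\Lp^1(\Omega;\R^m)$. Let $\eps_j\downarrow0$.
\begin{enumerate}[\upshape(i)]
\item If $\sup_j\Ecal_{\eps_j}[u_j]<\infty$, then a subsequence converges modulo the wells to some $u\in\GBV_g$.
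\item If $u_j\to u$ modulo the wells, then $\liminf_j\Ecal_{\eps_j}[u_j]\ge\Ecal_0[u]$.
\item For every $u\in\Lp^1(\Omega;\R^m)$ there are $u_j\to u$ in $\Lp^1$ with $\Ecal_{\eps_j}[u_j]\to\Ecal_0[u]$.
\end{enumerate}
In particular, $\Ecal_0$ is the $\Gamma$-limit of $\Ecal_\eps$ in $\Lp^1(\Omega;\R^m)$.
\end{alphtheorem}

For the relaxation we impose on $f$ the hypotheses of~\cite{RS}:
\begin{enumerate}
\item[(F)] $f$ is Carath\'eodory, is quasiconvex in $A$, satisfies~\eqref{eq:pc} and has a recession function; and for all $M,\theta>0$ there is $L>0$ such that $|f-f^\infty|\le\theta g\,(1+|A|)$ whenever $|y|\le M$ and $|A|\ge L$.
\end{enumerate}

\begin{alphtheorem}\label{thmB}
Assume \textup{(G1)}, \textup{(G2)} and \textup{(F)}. Then $\Fcal_{**}=\infty$ on $\Lp^1(\Omega;\R^m)\setminus\GBV_g$, and on $\GBV_g$ the relaxation $\Fcal_{**}$ equals
\begin{equation}\label{eq:Fbar}
\begin{split}
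\Fbar[u]:={}&\int_{\Pcal_u}f(x,u,\nabla u)\dd x+\int_{\Pcal_u}f^\infty\Bigl(x,\ut,\frac{\mathrm dD^cu}{\mathrm d|D^cu|}\Bigr)\dd|D^cu|\\
&+\int_{\Jcal_u}K_f(x,u^-,u^+,n_u)\dd\Hd .
\end{split}
\end{equation}
Moreover, $\liminf_j\Fcal[u_j]\ge\Fbar[u]$ whenever $u_j\to u\in\GBV_g$ modulo the wells.
\end{alphtheorem}

Condition (G2) is not needed in~\cite{RS}, but some such condition is unavoidable here. For every $k$ there is a weight of class $\C^k$, on a suitable $\R^m$, for which both theorems fail because a continuous map into the wells has positive finite energy (Example~\ref{ex:whitney}). A variant has $H_f<K_f$ within the hypotheses of~\cite{RS}, whereas $H_f=K_f$ under ours. Example~\ref{ex:CS} shows that $\sigma/K_{gh}$ can be arbitrarily large, even for two non-degenerate wells and a quadratic form $h^2$. Our proofs use finitely many derivatives of $W$, their number depending on $d+m$; we have not determined the optimal number. We do not treat differential constraints on $u$.

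The paper is organised as follows. Section~\ref{sec:prelim} contains preliminaries, including the fine properties of $\GBV_g$, and Section~\ref{sec:examples} compares the two theorems with each other and with~\cite{RS}. The lower bounds are proved in Sections~\ref{sec:diffuse} and~\ref{sec:jump}, the latter by the blow-up method of~\cite{FM}. The difficulty is that cheap paths along the wells can be arbitrarily long, so that continuity of $g$ does not allow us to freeze $x$. Following Yomdin's approach to Sard's theorem~\cite{Yom,YC}, we approximate $W$ by polynomials and find that, at precision $\delta$, the wells at a point $x$ consist of only $N=\delta^{-1/100}$ pieces of diameter about $\delta$ in the degenerate distance. (Sard-type theorems for a fixed degenerate distance are also known from the study of the Mather quotient~\cite{Sor,FFR}.) We then apply the ball construction of Jerrard~\cite{Jer} and Sandier~\cite{San} in the target space. It groups the wells into clusters which can be collapsed at negligible cost.

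Recovery sequences are built in Section~\ref{sec:recovery}. There the clusters must be collapsed for all $x$ at once. Lipschitz continuity would let us freeze $x$ on cubes of side $\delta$, but a mismatch of size $N\delta$ across all their faces would cost about $N$. The key point is Lemma~\ref{lem:straight}: on most cubes of the much larger side $\delta^{39/40}$, a change of variables built from the Hessian of $W$ makes the weight independent of $x$ up to constant factors and an error $\delta$. This leads to Proposition~\ref{prop:primitive}, an approximation of finite-energy maps by $\BV$-maps, from which both upper bounds are derived.

\section{Preliminaries}\label{sec:prelim}

The letter $C$ denotes constants depending only on the data, and further dependences are shown by subscripts. We write $|E|$ for Lebesgue measure and $Z_x:=\{g(x,\cdot)=0\}$.

\subsection{BV-functions}
We follow~\cite{AFP}. For $v\in\BV$, $\widetilde v$ is the approximate limit and $\Dt v:=\nabla v\Ld+D^cv$ is the diffuse derivative, which does not charge sets of $\sigma$-finite $\Hd$-measure. It is \emph{local}: $\Dt v=\Dt w$ on $\{\widetilde v=\widetilde w\}$, see~\cite[Proposition~3.92]{AFP}. If $\varphi(x,y)$ is Lipschitz, with local Lipschitz constants $L_1$ in $x$ and $L_2$ in $y$, then $\varphi(\cdot,v)\in\BV$ and
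\begin{equation}\label{eq:chain}
|\Dt[\varphi(\cdot,v)]|\le L_1(\cdot,\widetilde v)\Ld+L_2(\cdot,\widetilde v)|\Dt v|.
\end{equation}

\subsection{Integrands and surface energies}\label{sec:integrands}
The recession function $f^\infty(x,y,A)$ is the limit of $f(x',y',tA')/t$ as $(x',y',A')\to(x,y,A)$ and $t\to\infty$. When it exists everywhere it is continuous and, for locally bounded $f$,
\begin{equation}\label{eq:rec}
|rf(x,y,A/r)-f^\infty(x_0,y,A)|\le o(1)(1+|A|)\qquad\text{as }x\to x_0,\ r\downarrow0,
\end{equation}
uniformly in $A$ and in bounded $y$.

We fix a Borel choice of the cubes $Q_\nu$. The cell problems are upper semicontinuous in $x,a,b$ and the cube, so $K_f$ and $\sigma$ are Borel functions. Moreover,
\begin{equation}\label{eq:K}
\begin{gathered}
C^{-1}d^g_x(a,b)\le K_f(x,a,b,\nu)\le Cd^g_x(a,b),\\
|K_f(x,a,b,\nu)-K_f(x,a',b',\nu)|\le Cd^g_x(a,a')+Cd^g_x(b,b'),
\end{gathered}
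\end{equation}
and the same holds for $\sigma$ when $a,b,a',b'\in Z_x$. The lower bound follows by integrating along lines parallel to $\nu$. For the other bounds, replace $(\psi,\eta)$ by $(\psi(k\,\cdot),\eta/k)$ with $k$ a large integer. This preserves the energy and leaves room for one-dimensional layers following almost shortest paths. In the case of $\sigma$ these are run at speed $k(g+\theta)/\eta$, with $\theta$ small.

We use the following parts of the main theorems of~\cite{RS19} and~\cite{RS}.

\begin{theorem}[\cite{RS19}]\label{thm:weak}
Let $F(x,y,A)$ be Carath\'eodory and quasiconvex in $A$, have a recession function, and satisfy $0\le F\le C(1+|A|)$. If $U_j\in\W^{1,1}$ converge weakly* in $\BV$ to $U$, then
\[
\liminf_{j\to\infty}\int_\Omega F(x,U_j,\nabla U_j)\dd x\ge\int_\Omega F(x,U,\nabla U)\dd x+\int_\Omega F^\infty\Bigl(x,\widetilde U,\frac{\mathrm dD^cU}{\mathrm d|D^cU|}\Bigr)\dd|D^cU|.
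\]
\end{theorem}

\begin{theorem}[\cite{RS}]\label{thm:RS}
Assume \textup{(G1)} and \textup{(F)}. For $v\in\BV\cap\Lp^\infty$, define $\Fbar[v]$ by~\eqref{eq:Fbar}, using the usual derivative and jump set and with $\Omega$ in place of $\Pcal_v$. Then $\Fcal_{**}[v]\le\Fbar[v]$. If $f$ does not depend on $x$, then $\Fbar$ is $\Lp^1$-lower semicontinuous on $\BV\cap\Lp^\infty$.
\end{theorem}

Indeed, by~\cite[Theorem~A]{RS}, the relaxation along sequences with $g(\cdot,u_j)\in\Lp^1$ is given by~\eqref{eq:Fbar} with $H_f$ in place of $K_f$. One has $H_f\le K_f$, with equality when $f$ does not depend on $x$. For this, and for the equivalence of the cell problem used there with the periodic one, see Sections~2 and~3 of~\cite{RS}.

\subsection{The wells at a small scale}\label{sec:wells}
After modifying $W$ outside $\overline\Omega\times\{|y|\le R\}$, we may assume that $W=1$ outside a compact set and that $W$ is bounded away from zero for $|y|\ge R$. Since $W\ge0$, we have $|\nabla W|\le C\sqrt W$. Hence $\sqrt W$ and
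\[
G:=W^\alpha
\]
are bounded and Lipschitz. On $\overline\Omega\times\R^m$ we have $G\le Cg$, and $g\le C_MG$ where $|y|\le M$.

We denote by $d_x$, $d_x^\delta$ and $\ud_x^\delta$ the distances defined like $d_x^g$, but with the weights
\[
G(x,\cdot),\qquad G(x,\cdot)+\delta,\qquad G(x,\cdot)\one_{\{G(x,\cdot)>\delta\}},
\]
respectively. Almost shortest paths between points of a bounded set stay in a bounded set. Thus $d_x$ and $d_x^g$ are comparable on bounded sets and have the same convergent sequences. Note also that
\begin{equation}\label{eq:G2lip}
|G(x,y)^2-G(x,y')^2|\le Cd_x(y,y').
\end{equation}
With a small parameter $\delta>0$ we always associate
\[
N:=\delta^{-1/100},\qquad\tau:=N\delta .
\]

We need two facts about a semialgebraic set $A$ contained in a fixed ball of $\R^d\times\R^m$ and defined by a fixed first-order formula with real parameters. The constants do not depend on the parameters.
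\begin{enumerate}
\item[(S1)] Each fibre $A_x$ has at most $C$ connected components. Any two points of a component are joined within it by a path of length at most $C$.
\item[(S2)] There are at most $C$ maps $a_j\colon D_j\subset\R^d\to\R^m$ with graphs in $A$ such that each component of each $A_x$ contains some $a_j(x)$, and such that $\one_{D_j}$ and $\one_{D_j}a_j$ have total variation at most $C$.
\end{enumerate}
For (S1) see~\cite[Chapter~4]{YC}. For (S2), take a cell decomposition in which the parameters are the first coordinates, and a definable section of each cell. On each line parallel to a coordinate axis, the components of these sections have a bounded number of intervals of monotonicity; see~\cite[Chapters~3 and~6]{vdD}.

Cover $\{W\ne1\}$ by at most $CN$ closed cubes in $\R^{d+m}$ of side $N^{-1/(d+m)}$, which we call \emph{boxes}. On each box, a Taylor polynomial $P$ of $W$, of a degree depending only on $d+m$, satisfies
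\begin{equation}\label{eq:taylor}
\|W-P\|_{\C^2}\le\delta^{12}.
\end{equation}

\begin{lemma}\label{lem:cover}
The following hold for small $\delta$.
\begin{enumerate}[\upshape(i)]
\item For every $x\in\R^d$, the set $\{G(x,\cdot)\le\delta\}$ is a union of at most $CN$ compact sets of $d_x^\delta$-diameter at most $C\delta$, and
\begin{equation}\label{eq:dist}
d_x\le d_x^\delta\le2\ud_x^\delta+C\tau\le2d_x+C\tau .
\end{equation}
\item There are at most $CN$ maps $a_j\colon\R^d\to\R^m$, with sets $D_j\subset\R^d$ and points $b_j\in\R^m$, such that $|Da_j|(\R^d)\le C$, $a_j$ is a constant of length $R$ outside $D_j$, and
\[
G(x,a_j(x))\le C\delta^6,\qquad|a_j(x)-b_j|\le o(1)\qquad(x\in D_j).
\]
For each $(x,y)\in Z$ there is $j$ such that $x\in D_j$, $|y-b_j|\le o(1)$, and $y$ and $a_j(x)$ lie in the same component of $\{G(x,\cdot)\le C\delta^6\}$. The terms $o(1)$ are uniform as $\delta\to0$.
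\end{enumerate}
\end{lemma}

\begin{proof}
In each box, the set $\{P\le2\delta^{1/\alpha}\}$ contains $\{G\le\delta\}$, and $G\le C\delta$ on it. So (S1) gives the decomposition in~(i). Given a path, follow it until it first meets one of these compact sets. Replace the portion up to its last visit to that set by a path of $d_x^\delta$-length at most $C\delta$, and continue in the same way. Each set is used at most once, and $G+\delta\le2G\one_{\{G>\delta\}}$ in the interior of the portions that are kept. This proves~\eqref{eq:dist}.

For~(ii), apply (S2) in each box to $\{P\le\delta^{12}\}$, which contains the zeros of $W$ and on which $G\le C\delta^6$. Take for $b_j$ the $y$-component of the centre of the box.
\end{proof}

\begin{lemma}\label{lem:balls}
Fix $x_0\in\R^d$ and a small $\delta$, and put $G_0:=G(x_0,\cdot)$, $\rho:=d^\delta_{x_0}$. There are finite families $\Bcal_t$, $t\in[0,1]$, of disjoint closed $\rho$-balls $B$ with radii $r_B>0$ such that:
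\begin{enumerate}[\upshape(i)]
\item The interiors of the balls of $\Bcal_t$ cover $\{G_0\le\delta\}$, $r_B\le C\tau$, and $G_0\le C\sqrt\tau$ on each $B$.
\item There are finitely many disjoint annuli $A_i=\{s_i<\rho(\cdot,y_i)<s_i'\}\subset\{\delta<G_0\le C\sqrt\tau\}$ such that, for every non-negative Borel function $F$ of a ball,
\[
\int_0^1\sum_{B\in\Bcal_t}r_BF(B)\dd t=\sum_i\int_{s_i}^{s_i'}F(\{\rho(\cdot,y_i)\le r\})\dd r .
\]
\item Let $[y]_t$ be the ball of $\Bcal_t$ containing $y$, or $\{y\}$ if there is none. Let $\Delta_t(y,y')$ be zero if $[y]_t=[y']_t$, and the $\rho$-diameter of $[y]_t\cup[y']_t$ otherwise. Then
\[
\int_0^1\Delta_t(y,y')\dd t\le6\,\ud_{x_0}^\delta(y,y').
\]
\end{enumerate}
\end{lemma}

\begin{proof}
This is the construction of~\cite{Jer,San} in the geodesic space $(\R^m,\rho)$. Start with at most $CN$ balls of radius $C\delta$, centred in $\{G_0\le\delta\}$, whose interiors cover that set. Whenever two balls with radii $r,r'$ meet, replace them by a ball of radius $r+r'$ containing both. Between such mergers keep the centres fixed and let the radii grow according to $\dot r=r$. The sum of the radii stays below $C\tau$, so (i) follows from~\eqref{eq:G2lip}. During its lifetime each ball sweeps an annulus consisting of points not covered before, and $r\dd t=\mathrm dr$. This gives~(ii).

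For~(iii), take a path from $y$ to $y'$, and let $L$ be the $\rho$-length of its part in $\{G_0>\delta\}$. If $[y]_t\ne[y']_t$, no ball of $\Bcal_t$ contains the whole path. Taking shortcuts through the balls, we get $\Delta_t(y,y')\le L+2\sum r_B$, the sum being over the balls which meet the path without containing it. The set of $r\in(s_i,s_i')$ for which $\{\rho(\cdot,y_i)\le r\}$ is such a ball has measure at most the $\rho$-length of the path in $A_i$. By~(ii), $\int_0^1\Delta_t\dd t\le3L$. The infimum of $L$ over all paths is at most $2\ud^\delta_{x_0}(y,y')$.
\end{proof}

We write $\varphi_i$ for the truncation of $\rho(\cdot,y_i)$ to the interval $[s_i,s_i']$. For every $w\in\W^{1,1}$,
\begin{equation}\label{eq:phii}
|\nabla(\varphi_i\circ w)|\le2G_0(w)\one_{A_i}(w)|\nabla w| .
\end{equation}

\subsection{The space \texorpdfstring{$\GBV_g$}{GBVg}}
If $\varphi\in\Tcal$, then $|\varphi(x,y)-\varphi(x,y')|\le C_\varphi d_x(y,y')$. Let $\Tcal_0\subset\Tcal$ be the countable family consisting of $(|y|-R)_+$ and the functions
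\[
\bigl(\delta-2(1+\Lip G)|x-x_0|\bigr)_+\,\ud^\delta_{x_0}(y,a)\wedge n
\]
with $x_0,a,\delta$ rational and $n\in\mathbb N$, where $\wedge\, n$ truncates the second factor. Suppose that all members of $\Tcal_0$ agree at $(x,y)$ and $(x,y')$. Then $\ud^\delta_{x_0}(y,y')=0$ for rational $x_0$ close to $x$, and so $\ud_x^{2\delta}(y,y')=0$. By~\eqref{eq:dist}, $d_x(y,y')=0$. Thus $\Tcal_0$ separates the \emph{classes} $\{d_x(\cdot,y)=0\}$. A class which is not contained in $Z_x$ is a single point, and $d_x$-convergence to it is ordinary convergence.

\begin{proposition}\label{prop:fine}
Let $u\in\GBV_g$. There are a countably $\Hd$-rectifiable Borel set $\Jcal_u$ with normal $n_u$, and Borel maps $u^\pm$ on $\Jcal_u$ and $\ut$ on $\Omega\setminus\Jcal_u$, such that the following holds for $\Hd$-almost every $x$ as $r\to0$.
\begin{enumerate}[\upshape(i)]
\item If $x\in\Jcal_u$, then $d_x(u^-(x),u^+(x))>0$, and $d_x(u(x+rz),u^\pm(x))\to0$ locally in measure on $\{\pm z\cdot n_u(x)>0\}$.
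\item If $x\notin\Jcal_u$, then $d_x(u(x+rz),\ut(x))\to0$ locally in measure on $\R^d$.
\end{enumerate}
\end{proposition}

\begin{proof}
Enumerate $\Tcal_0$ as $\phi_1=(|y|-R)_+,\phi_2,\dots$, and let $\Jcal_u$ be the union of the jump sets of the functions $\phi_i(\cdot,u)$. At $\Hd$-almost every $x\in\Jcal_u$, all these functions have one-sided limits $c_i^\pm$ with respect to a common normal. The compact set
\[
Y_k:=\{y\colon|\phi_i(x,y)-c_i^+|\le1/k\text{ for all }i\le k\}
\]
contains $u(x+rz)$ for all $z$ in the upper half-ball outside a set whose measure tends to zero with $r$. So the $Y_k$ are non-empty and decreasing. Their intersection is a single class, and by compactness their $d_x$-diameters tend to zero. Let $u^+(x)$ be the lexicographically least point of this class. The maps $u^-$ and $\ut$ are obtained in the same way. Finally, $c_i^+\ne c_i^-$ for some $i$.
\end{proof}

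Let $\Pcal_u$ be the set of $x\notin\Jcal_u$ at which (ii) holds and $g(x,\ut(x))>0$. Put $\zeta_k:=\min\{1,(kG-1)_+\}$. For large $k$ the components of $\zeta_k(x,y)y$ belong to $\Tcal$, so
\[
u_{(k)}:=\zeta_k(\cdot,u)u\in\BV(\Omega;\R^m).
\]
On $\Pcal_u^k:=\{x\in\Pcal_u\colon G(x,\ut(x))>2/k\}$ this map has approximate limit $\ut$. By locality, we may consistently define $\Dt u=\nabla u\Ld+D^cu$ on $\Pcal_u^k$ to be $\Dt u_{(k)}$. Then
\[
\lambda_u:=G(\cdot,\ut)|\Dt u|\restrict\Pcal_u+d_x(u^-,u^+)\,\Hd\restrict\Jcal_u
\]
is a $\sigma$-finite measure. By~\eqref{eq:K} it is finite if $\Fbar[u]$ is finite. The same is true if $\Ecal_0[u]$ is finite: when $g(\cdot,u)=0$ almost everywhere, \eqref{eq:G2lip} shows that $\Pcal_u$ is empty and that the traces are wells. For $u\in\BV$, the value of~\eqref{eq:Fbar} is the one obtained from the classical derivative and jump set, because the integrands vanish on the parts left out.

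\begin{lemma}\label{lem:compact}
Let $u_j\in\W^{1,1}(\Omega;\R^m)$ satisfy $\sup_j\int_\Omega g(x,u_j)|\nabla u_j|\dd x<\infty$. If $(u_j)$ is bounded in $\Lp^1$, then a subsequence converges modulo the wells. If $u_j\to u$ modulo the wells, then $u\in\GBV_g$ and $\varphi(\cdot,u_j)\to\varphi(\cdot,u)$ weakly* in $\BV$ for all $\varphi\in\Tcal$.
\end{lemma}

\begin{proof}
For $\varphi\in\Tcal$, the gradients of $\varphi(\cdot,u_j)$ are bounded in $\Lp^1$. In the first case we may therefore assume that $\varphi(\cdot,u_j)$ converges almost everywhere for all $\varphi\in\Tcal_0$. For almost every $x$ the sequence $u_j(x)$ is then bounded, and its limit points lie in one class. Let $u(x)$ be the least point of that class. In the second case $\varphi(\cdot,u_j)\to\varphi(\cdot,u)$ in measure, and Poincar\'e's inequality gives a bound in $\BV$. The choice $\varphi=(|y|-R)_+$ shows that $u\in\Lp^1$.
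\end{proof}

\section{Relaxation versus \texorpdfstring{$\Gamma$}{Gamma}-convergence}\label{sec:examples}

If $h=|A|$, the proof of~\eqref{eq:K} gives $\sigma=2K_{gh}=2d_x^g$ between wells. The Cauchy--Schwarz bound is then optimal for every weight satisfying (G1) and (G2), and
\[
\Ecal_0[u]=2\int_{\Jcal_u}d_x^g(u^-,u^+)\dd\Hd
\]
for $u\in\GBV_g$ with values in the wells. For anisotropic $h$ the situation is different.

\begin{example}\label{ex:CS}
Let $d=m=2$, $0<\beta<1$, $\kappa>0$, and
\[
g(y)^2:=(1-y_1^2)^2+\kappa^2y_2^2,\qquad h(A)^2:=|A|^2+2\beta\det A .
\]
The wells are $a=(-1,0)$ and $b=(1,0)$, and $h$ is a norm. We claim that
\[
\sigma(a,b,e_1)=\tfrac83,\qquad\limsup_{\kappa\to0}2K_{gh}(a,b,e_1)\le\tfrac83\sqrt{1-\beta^2}.
\]
The first identity holds because $\int_{Q_{e_1}}\det\nabla\psi\dd z=0$ for all competitors, so that $\sigma$ has its isotropic value $2\int_{-1}^1(1-s^2)\dd s$.

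For the second assertion it suffices to find good competitors for $\kappa=0$. Let $k$ and $\ell>0$ be $1$-periodic Lipschitz functions, let $\chi\in\C_c^\infty(-\frac12,\frac12)$ equal $1$ near $0$, and put
\[
\psi_1(z):=\max\Bigl\{-1,\min\Bigl\{1,\frac{z_1}{t\ell(z_2)}\Bigr\}\Bigr\},\qquad\psi_2(z):=\frac{\chi(z_1)k(z_2)}t .
\]
The weight $1-\psi_1^2$ vanishes outside the layer $|z_1|<t\ell(z_2)$. As $t\to0$, the energy $2\int gh\dd z$ tends to
\[
\frac83\int_0^1\sqrt{1+2\beta\ell k'+(\ell k')^2}\dd z_2 .
\]
Choose $k$ with $k'=-\beta$ on $(0,1-\theta)$, and let $\ell$ converge boundedly to $\one_{(0,1-\theta)}$ on $(0,1)$. The last integral tends to $(1-\theta)\sqrt{1-\beta^2}+\theta$, and $\theta>0$ is arbitrary.
\end{example}

Since $H_f\le K_f$, a comparison of Theorem~\ref{thmB} with~\cite[Theorem~A]{RS} shows that, under (G1) and (G2), $H_f=K_f$ almost everywhere on the jump set of every bounded $\BV$-map. The next example shows what happens without (G2). It rests on the phenomenon discovered by Whitney~\cite{Whi}; related examples for Aubry sets are due to Mather~\cite{Mat}.

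\begin{example}\label{ex:whitney}
Let $k\in\mathbb N$ and $p>k+1$. By Assouad's theorem~\cite{Ass}, for some $m$ there is a curve $\gamma\colon[-\frac12,\frac12]\to\R^m$ with $|\gamma(s)-\gamma(t)|$ comparable to $|s-t|^{1/p}$. Let $\Gamma$ be its image. Using a regularised distance, choose $g_0\in\C^k(\R^m)$ comparable to $\min\{1,\dist(\cdot,\Gamma)\}^{p-1}$ and equal to $1$ outside a compact set. The Whitney extension $\varphi$ of $\gamma^{-1}$ satisfies $|\nabla\varphi|\le Cg_0$.

Let $\Omega=(-\frac12,\frac12)^d$, $g=g_0$, $h=|A|$, $f=gh$ and $u(x):=\gamma(x_1)$. This map is continuous and takes its values in the wells, so the formulae of Theorems~\ref{thmA} and~\ref{thmB} would give zero. However, if $u_j\to u$ in $\Lp^1$, then $\varphi\circ u_j\to x_1$, and so
\[
\liminf_j\Ecal_{\eps_j}[u_j]\ge2\liminf_j\Fcal[u_j]\ge C^{-1}.
\]
Both limit energies are finite. Indeed, the affine interpolant of $u$ with step $1/n$ has $g_0\le Cn^{1/p-1}$ and gradient at most $Cn^{1-1/p}$, and we may take $n^{2-2/p}$ comparable to $1/\eps$.

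Now let $f:=(g_0(y)-|x_1|)_+|A|$, which satisfies the hypotheses of the main theorems of both~\cite{RS19} and~\cite{RS}. Let $u:=\gamma(\pm\frac12)$ for $\pm x_1>0$. A transition in the slab $1/j<x_1<2/j$, along a smooth path in $\{g_0<1/j\}$, costs nothing. Hence $H_f=0$ almost everywhere on $\{x_1=0\}$, whereas $K_f\ge C^{-1}$ there. This answers the question, raised in~\cite[Section~3]{RS}, whether such an integrand exists.
\end{example}

\section{Localisation away from the wells}\label{sec:diffuse}

Away from the wells the sequence is bounded in $\BV$. We reduce the lower bound there to Theorem~\ref{thm:weak} by treating a cut-off function as an additional unknown.

\begin{proposition}\label{prop:diffuse}
Let $u_j\to u$ modulo the wells, with $\sup_j\Fcal[u_j]<\infty$, and let $f(\cdot,u_j,\nabla u_j)\Ld$ converge weakly* to a measure $\mu$ on $\Omega$. Then
\[
\mu\ge f(\cdot,u,\nabla u)\Ld\restrict\Pcal_u+f^\infty\Bigl(\cdot,\ut,\frac{\mathrm dD^cu}{\mathrm d|D^cu|}\Bigr)|D^cu|\restrict\Pcal_u .
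\]
\end{proposition}

\begin{proof}
Fix a large $k$. By Lemma~\ref{lem:compact}, the maps $U_j:=(\zeta_{2k}(\cdot,u_j)u_j,\zeta_k(\cdot,u_j))$ converge weakly* in $\BV(\Omega;\R^{m+1})$ to $U:=(u_{(2k)},\zeta_k(\cdot,u))$. Let $0\le\phi\in\C_c(\Omega)$, and let $\chi\in\C_c(\R^m;[0,1])$ equal $1$ for $|y|\le k$. The integrand
\[
F(x,(y,s),(A,\xi)):=\phi(x)\chi(y)\min\{1,s_+\}f(x,y,A)
\]
satisfies the hypotheses of Theorem~\ref{thm:weak}. As $\zeta_{2k}=1$ on $\{\zeta_k>0\}$, we have $F(\cdot,U_j,\nabla U_j)\le\phi f(\cdot,u_j,\nabla u_j)$ almost everywhere. On $\Pcal_u^k$ we have $\widetilde U=(\ut,1)$, and the first $m$ rows of $\Dt U$ form $\Dt u$. Since $\phi$ is arbitrary, Theorem~\ref{thm:weak} gives the asserted inequality on $\Pcal_u^k\cap\{|\ut|\le k\}$. Let $k\to\infty$.
\end{proof}

\section{Localisation at the interfaces}\label{sec:jump}

\begin{proposition}\label{prop:jump}
Let $u_j\to u$ modulo the wells. Suppose that $\Fcal[u_j]$ is bounded, or that $\Ecal_{\eps_j}[u_j]$ is bounded with $\eps_j\downarrow0$, and that the corresponding energy densities converge weakly* to a measure $\mu$ on $\Omega$. Then, respectively,
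\[
\mu\ge K_f(\cdot,u^-,u^+,n_u)\Hd\restrict\Jcal_u\qquad\text{or}\qquad\mu\ge\sigma(\cdot,u^-,u^+,n_u)\Hd\restrict\Jcal_u .
\]
\end{proposition}

We prepare the proof with three lemmas. In them $x_0\in\Omega$ is fixed, $Q$ is a unit cube, and a subscript $0$ stands for $x_0$, as in $G_0$, $d_0$ and $Z_0$. The first lemma groups the wells into clusters adapted to a given sequence.

\begin{lemma}\label{lem:separate}
Let $w_n\in\W^{1,1}(Q;\R^m)$ be uniformly bounded, with
\begin{equation}\label{eq:visible}
\sup_{t>0}\limsup_{n\to\infty}\int_{\{G_0(w_n)>t\}}G_0(w_n)|\nabla w_n|\dd z<\infty .
\end{equation}
For each $\beta>0$ there are finitely many disjoint compact sets $B_k$ whose interiors cover $Z_0$, points $c_k\in B_k\cap Z_0$, and numbers $r_k\in(0,\beta)$, such that $d_0(\cdot,c_k)\le r_k$ on $B_k$ and, along a subsequence,
\[
\sum_kr_k\Per(\{w_n\in B_k\};Q)\le\beta .
\]
\end{lemma}

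\begin{proof}
Along a subsequence, the images under $w_n$ of the measures $G_0(w_n)|\nabla w_n|\Ld$ converge locally weakly* in the open set $\{G_0>0\}$. By~\eqref{eq:visible}, the limit $\pi$ is finite. Lemma~\ref{lem:balls}(ii), the coarea formula and~\eqref{eq:phii} give
\[
\limsup_{n\to\infty}\int_0^1\sum_{B\in\Bcal_t}r_B\Per(\{w_n\in B\};Q)\dd t\le2\pi(\{\delta\le G_0\le C\sqrt\tau\}).
\]
The right-hand side tends to zero with $\delta$. Take $\delta$ small and choose $t$ by Fatou's lemma. Let the $B_k$ be the balls of $\Bcal_t$ which meet $Z_0$, and put $r_k:=2r_{B_k}$.
\end{proof}

The second lemma joins a map to a constant well, at a cost governed by $d_0$ rather than by the Euclidean distance.

\begin{lemma}\label{lem:cut}
Let $M\ge R$ and $\theta\in(0,1)$. There are $T$ and $C_\theta$, depending on $M$ and $\theta$, with the following property. Let $c\in Z_0$, let $U$ be bounded and open, let $w\in\W^{1,2}(U;\R^m)$ with $|w|\le M$, let $s\colon U\to\R$ be $2$-Lipschitz, and let $S\ge T\eta>0$. Then there are $s_0\in(0,S)$ and $\widehat w\in\W^{1,2}(U;\R^m)$ such that $|\widehat w|\le C_M$, $\widehat w=w$ on $\{s\le s_0\}$, $\widehat w=c$ on $\{s\ge2S\}$, and
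\[
\int_{\{s>s_0\}}\eta^{-1}G_0(\widehat w)^2+\eta|\nabla\widehat w|^2\dd z\le\frac{C_M}S\int_{\{0<s<2S\}}d_0(w,c)+\theta+C_\theta\eta^2|\nabla w|^2\dd z .
\]
\end{lemma}

\begin{proof}
By~\eqref{eq:dist}, choose $\delta$ with $d_0^\delta\le2d_0+\theta$. For $y$ in a fixed neighbourhood of $\{|y|\le M\}$, let $\gamma_y$ follow a $d_0^\delta$-geodesic from $y$ to $c$ at speed $G_0+\delta$ and then stay at $c$. It is bounded by $C_M$, it arrives before a time $T\ge1$ independent of $y$, and
\[
\int_0^TG_0(\gamma_y)^2+|\gamma_y'|^2\dd t\le2d_0^\delta(y,c).
\]
Take a grid in $\R^m$ of cubes of side $\theta$ with centres $y_i$. Take a Lipschitz partition of unity $(\chi_i)$ such that $\chi_i$ is supported in the doubled $i$th cube and equals $1$ on all but a fraction $\theta/T$ of the $i$th cube. Call $y$ exceptional if no $\chi_i(y)$ equals $1$. By Fubini's theorem we can translate the grid so that $w$ is exceptional on at most a fraction $\theta/T$ of $\{0<s<2S\}$. Define
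\[
H(y,t):=\sum_i\chi_i(y)\bigl(\gamma_{y_i}(t)+(1-t)_+(y-y_i)\bigr)\quad(t\ge0),\qquad H(y,t):=y\quad(t\le0).
\]
Then $\Lip H\le C_\theta$ and $H=c$ for $t\ge T$. The integral $\int_0^TG_0(H)^2+|\partial_tH|^2\dd t$ is at most $CT$ for all $y$, and at most $C(d_0(y,c)+\theta)$ if $y$ is not exceptional. Put $\widehat w:=H(w,(s-s_0)/\eta)$. Its energy density vanishes on $\{s\ge s_0+T\eta\}$, and on $\{s_0<s<s_0+T\eta\}$ it is at most
\[
C\eta^{-1}\bigl(G_0(H)^2+|\partial_tH|^2\bigr)+C_\theta\eta|\nabla w|^2 .
\]
Averaging over $s_0\in(0,S)$ gives the result.
\end{proof}

The third lemma is the usual gluing argument. It applies equally when $g$ and $h$ are replaced by $g(x_0,\cdot)$ and $h^\infty(x_0,\cdot,\cdot)$.

\begin{lemma}\label{lem:glue}
Let $w_\eps,w_\eps'$ be uniformly bounded on an open set $U\subset\Omega$, with bounded energies $\Ecal_\eps$ on $U$ and $w_\eps-w_\eps'\to0$ in $\Lp^1(U)$. Let $s$ be Lipschitz and $s_1<s_2$. Then there are $t_\eps\in[s_1,s_2-\eps]$ such that the affine interpolation from $w_\eps$ to $w_\eps'$ across the layer $U\cap\{t_\eps<s<t_\eps+\eps\}$ has energy $o(1)$ in that layer.
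\end{lemma}

\begin{proof}
Since $G$ is Lipschitz, the energy density of the interpolation is at most a constant times the sum of the two energy densities and $\eps+\eps^{-1}|w_\eps-w'_\eps|^2$. The integral of this sum over $U$ is $o(1/\eps)$, and there are about $(s_2-s_1)/\eps$ disjoint layers.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:jump}]
By Lemma~\ref{lem:compact}, $u\in\GBV_g$. In the second case $G(\cdot,u_j)\to0$ in $\Lp^2$, so $g(\cdot,u)=0$ almost everywhere by~\eqref{eq:G2lip}, and the traces of $u$ are wells.

\emph{Step 1: Blow-up and truncation.} For $\Hd$-almost every $x_0\in\Jcal_u$, the density $\Theta$ of $\mu$ with respect to $\Hd\restrict\Jcal_u$ is finite and equals $\lim_{r\to0}r^{1-d}\mu(x_0+r\overline Q)$, where $Q:=Q_\nu$ and $\nu:=n_u(x_0)$. Fix such a point at which Proposition~\ref{prop:fine}(i) holds. Put $a:=u^-(x_0)$, $b:=u^+(x_0)$, and let $u_{a,b}$ equal $a$ for $z\cdot\nu<0$ and $b$ for $z\cdot\nu>0$. A diagonal argument gives $r_n\to0$ and maps $v_n:=u_{j_n}(x_0+r_n\,\cdot)$ with $d_0(v_n,u_{a,b})\to0$ in measure on $Q$ and $\limsup_n\int_Qe_n\dd z\le\Theta$. Here, with $x=x_0+r_nz$,
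\[
e_n:=r_nf(x,v_n,\nabla v_n/r_n)\quad\text{or}\quad e_n:=\eta_n^{-1}g(x,v_n)^2+\eta_nr_n^2h(x,v_n,\nabla v_n/r_n)^2,
\]
and $\eta_n:=\eps_{j_n}/r_n\to0$.

Fix $\Theta'>\Theta$. Let $c:=0$ in the first case and $c:=a$ in the second. For $M>R+|a|+|b|$ put
\[
T_M(y):=\chi(|y|/M)\,y+\bigl(1-\chi(|y|/2M)\bigr)c,\qquad\chi(t):=\min\{1,(2-t)_+\}.
\]
This map is bounded by $M$, is the identity for $|y|\le M$, and equals $c$ for $|y|\ge4M$. Also $\Lip T_M\le C$ and, by (G1), $g(x,T_M(y))\le Cg(x,y)$, with $C$ independent of $M$. Considering sufficiently many disjoint shells and passing to a subsequence, we can fix $M$ so that the integral of $e_n$ over $\{M\le|v_n|<4M\}$ is as small as we wish. By~\eqref{eq:rec}, the maps $w_n:=T_M\circ v_n$ then satisfy
\begin{equation}\label{eq:frozenF}
\limsup_{n\to\infty}\int_{\{G_0(w_n)>t\}}f^\infty(x_0,w_n,\nabla w_n)\dd z\le\Theta'\qquad\text{for every }t>0
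\end{equation}
in the first case, and
\begin{equation}\label{eq:frozenE}
\limsup_{n\to\infty}\int_Q\eta_n^{-1}\bigl(g(x_0,w_n)-\omega_n\bigr)_+^2+\eta_nh^\infty(x_0,w_n,\nabla w_n)^2\dd z\le\Theta'
\end{equation}
in the second. Here $\omega_n\to0$ is the supremum of $|g(x,y)-g(x_0,y)|$ over $x\in x_0+r_nQ$ and $|y|\le M$.

In both cases~\eqref{eq:visible} holds, and still $d_0(w_n,u_{a,b})\to0$ in measure. Apply Lemma~\ref{lem:separate} with $\beta:=L^{-d}$, where $L$ is large, and write $E_k:=\{w_n\in B_k\}$. If $a$ is a well, its class lies in the interior of a single $B_k$, and we put $a':=c_k$. Otherwise $a\notin\bigcup B_k$ for large $L$, and we put $a':=a$. Define $b'$ likewise. By~\eqref{eq:K}, it suffices to bound the cell formula at $(x_0,a',b',\nu)$ by $\Theta'$, up to an error that vanishes as $L\to\infty$.

\emph{Step 2: The functional $\Fcal$.} Let $\widehat w_n:=c_k$ on $E_k$ and $\widehat w_n:=w_n$ elsewhere. These are bounded $\BV$-maps without Cantor part, and they converge to $u_{a',b'}$ in $\Lp^1$. Their jumps lie on the reduced boundaries $\partial^*E_k$, where both traces belong to $B_k$. Outside $\bigcup B_k$ the function $G_0$ has a positive lower bound. Theorem~\ref{thm:RS} for the integrand $f^\infty(x_0,\cdot,\cdot)$, together with~\eqref{eq:K} and~\eqref{eq:frozenF}, therefore gives
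\[
K_f(x_0,a',b',\nu)\le\Theta'+C\limsup_n\sum_kr_k\Per(E_k;Q)\le\Theta'+C\beta .
\]

\emph{Step 3: The functionals $\Ecal_\eps$.} We must remove $\omega_n$ from~\eqref{eq:frozenE}. To do so we make $w_n$ equal to a well outside a thin set. In this step constants may depend on $M$ and $\Theta'$, and those in $O(\cdot)$ also on $L$ and the sets $B_k$. Choose $\ell=\ell_n\to0$, with $1/\ell$ an even integer, such that
\[
\ell/\eta_n\to\infty,\qquad\omega_n\ell/\eta_n\to0 .
\]
Divide $Q$ into cubes $q$ of side $\ell$. Let $F_k$ be the union of those with $|q\cap E_k|>|q|/2$, and put $s_k:=\min\{1,\dist(\cdot,Q\setminus F_k)\}$. The sets $F_k$ do not overlap.

By~\eqref{eq:frozenE}, $|Q\setminus\bigcup E_k|=O(\eta_n)$. If $q$ belongs to no $F_k$, the relative isoperimetric inequality gives $|q\cap E_k|\le C\ell\Per(E_k;q)$ for all $k$. The same inequality, applied in blocks of neighbouring cubes, shows that at most $C\ell^{1-d}\Per(E_k;Q)$ cubes of $F_k$ touch a cube not belonging to $F_k$. Hence
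\begin{equation}\label{eq:thin}
\Bigl|Q\setminus\bigcup_kF_k\Bigr|=O(\ell),\qquad|\{0<s_k<2L\ell\}|\le CL^d\ell\Per(E_k;Q).
\end{equation}

Let $\theta:=\min_kr_k$. By~\eqref{eq:dist} there is $t>0$ such that $\phi_k:=\ud_0^t(\cdot,B_k)$ satisfies $d_0(\cdot,c_k)\le2\phi_k+2r_k$. The function $\phi_k(w_n)$ vanishes on half of each cube of $F_k$. So Poincar\'e's inequality and~\eqref{eq:frozenE} give, for large $n$,
\[
\sum_k\int_{F_k}\phi_k(w_n)\dd z\le C\ell\int_{\{G_0(w_n)\ge t\}}G_0(w_n)|\nabla w_n|\dd z\le C\ell .
\]
Apply Lemma~\ref{lem:cut} for each $k$ with $c=c_k$, $s=s_k$, $S=L\ell$ and $\eta=\eta_n$. The $k$th modification takes place inside $F_k$, so together they define a map $\widehat w_n\in\W^{1,2}(Q;\R^m)$. Its energy on the modified regions, with $x$ frozen at $x_0$, is at most
\[
\frac C{L\ell}\Bigl(L^d\ell\sum_kr_k\Per(E_k;Q)+\ell+C_\theta\eta_n\Bigr)\le\frac CL+o(1).
\]
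By~\eqref{eq:thin}, the unmodified region has measure $O(\ell)$. Removing $\omega_n$ there changes the energy by $O(\omega_n\ell/\eta_n)\to0$. Thus
\[
\limsup_{n\to\infty}\int_Q\eta_n^{-1}g(x_0,\widehat w_n)^2+\eta_nh^\infty(x_0,\widehat w_n,\nabla\widehat w_n)^2\dd z\le\Theta'+\frac CL .
\]

In each half of $Q$, the measure of $F_k$ is at most twice that of $E_k$. With~\eqref{eq:thin}, this shows that $\widehat w_n\to u_{a',b'}$ in $\Lp^1$. Use Lemma~\ref{lem:glue} to join $\widehat w_n$, in a thin neighbourhood of $\partial Q$, to the map which passes affinely from $a'$ to $b'$ across $\{|z\cdot\nu|<\eta_n\}$. The additional energy is at most a constant times the width of the neighbourhood, plus $o(1)$. After periodic extension and mollification we obtain elements of $\Acal(a',b',\nu)$. Hence $\sigma(x_0,a',b',\nu)\le\Theta'+C/L$.
\end{proof}

\section{Recovery sequences and the limit functionals}\label{sec:recovery}

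\subsection{Straightening the wells}

\begin{lemma}\label{lem:straight}
For small $\delta$, the set $\overline\Omega$ is covered by finitely many non-overlapping closed cubes, of side at most $\delta^{39/40}$ and total perimeter $o(1/\tau)$, with the following property. For each cube $Q$ there are $x_Q\in Q$ and $V\colon\R^m\to\R^{m\times d}$ with $|V|+\Lip V\le C\delta^{-1/4}$ such that the maps $\Psi_x(y):=y+V(y)(x-x_Q)$ satisfy
\begin{equation}\label{eq:straight}
C^{-1}G(x_Q,y)\one_{\{G(x_Q,y)\ge\delta\}}\le G(x,\Psi_x(y))\le C\bigl(G(x_Q,y)+\delta\bigr)
\end{equation}
for all $x\in Q$ and $y\in\R^m$.
\end{lemma}

Since $\Lip(\Psi_x-\mathrm{id})\le1/2$, each $\Psi_x$ is a bi-Lipschitz bijection of $\R^m$. It follows from~\eqref{eq:straight} that
\begin{equation}\label{eq:transfer}
d_x^\delta(\Psi_xy,\Psi_xy')\le Cd^\delta_{x_Q}(y,y'),\qquad\ud^\delta_{x_Q}(y,y')\le Cd_x(\Psi_xy,\Psi_xy').
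\end{equation}

\begin{proof}
Put $\Lambda:=\delta^{-1/40}$, and write $\mathsf H[v]:=v\cdot\mathsf Hv$ for a symmetric matrix $\mathsf H$.

\emph{Step 1: A Sard-type estimate.} Call $x\in\R^d$ \emph{bad} if there are $y\in\R^m$ and $i\in\{1,\dots,d\}$ such that
\[
W(x,y)\le\delta\qquad\text{and}\qquad\nabla^2W(x,y)[(e_i,b)]>\Lambda^{-5}\quad\text{for all }b\in\R^m\text{ with }|b|\le\Lambda .
\]
We claim that the bad points lie in a set of measure at most $CN/\Lambda$. By~\eqref{eq:taylor}, the points $(x,y)$ in question, for a given $i$ and a given box, belong to the semialgebraic subset
\[
A:=\bigl\{P\le2\delta,\ \nabla^2P[(e_i,b)]>\tfrac12\Lambda^{-5}\text{ for all }|b|\le\Lambda\bigr\}
\]
of the box. On $A$ we have $|\nabla W|\le C\delta^{1/2}$, and $\nabla^2W[(e_i,b)]>\frac14\Lambda^{-5}$ for $|b|\le\Lambda$. Let $s:=\delta^{1/4}=\Lambda^{-10}$. If $p$ and $p+s(e_i,b)$ both belonged to $A$, with $|b|\le\Lambda$, then Taylor's formula for $\nabla W$ would give
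\[
\nabla^2W(p)[(e_i,b)]\le C\Lambda(\delta^{1/2}/s+s\Lambda^2)\le C\Lambda^{-7},
\]
which is impossible for small $\delta$. So if $a\colon D\to\R^m$ is one of the sections of $A$ given by (S2), the map $\one_D\,(1,a)$ changes by at least $\Lambda s$ between $x$ and $x+se_i$, for every $x\in D$. Its total variation is at most $C$. Hence $\Lambda s|D|\le Cs$, and the claim follows by summation.

\emph{Step 2: The cubes.} Cover $\overline\Omega$ by a grid of cubes of side $\Lambda\delta$. Subdivide those consisting entirely of bad points into cubes of side comparable to $\delta$, so small that each $G(\cdot,y)$ oscillates by at most $\delta/2$ on them. For these cubes~\eqref{eq:straight} holds with $V=0$. By Step~1, the total perimeter of all cubes is at most $CN/(\Lambda\delta)$. This is $o(1/\tau)$ because $N^2/\Lambda\to0$.

\emph{Step 3: The change of variables.} In each remaining cube $Q$ choose a point $x_Q$ which is not bad. Since $W(p-v)\ge0$, Taylor's formula gives
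\begin{equation}\label{eq:even}
W(p+v)\le2W(p)+\nabla^2W(p)[v]+C|v|^4\qquad(p,v\in\R^{d+m}).
\end{equation}
Taking $|v|=W(p)^{1/4}$, we see that $\nabla^2W\ge-C_0\sqrt W\,I$. The matrix field
\[
\mathsf H:=\nabla^2W+(C_0\sqrt W+\Lambda^{-5})I\ \ge\ \Lambda^{-5}I
\]
is bounded and Lipschitz, uniformly in $\delta$. In terms of its blocks, define
\[
V(y):=-\mathsf H_{yy}^{-1}\mathsf H_{yx}\quad\text{at }p=(x_Q,y).
\]
Then $|V|\le C\Lambda^5$ and $\Lip V\le C\Lambda^{10}$, and $V(y)\xi$ minimises $b\mapsto\mathsf H(p)[(\xi,b)]$.

Let $\xi:=x-x_Q$ and $v:=(\xi,V(y)\xi)$, so that $p+v=(x,\Psi_x(y))$ and $|v|\le C\Lambda^6\delta$. If $W(p)>\delta$, then $W(p+v)$ and $W(p)$ agree up to a factor $4$, because $\sqrt W$ is Lipschitz and $|v|=o(\delta^{1/2})$. If $W(p)\le\delta$, then, as $x_Q$ is not bad, minimality gives $\mathsf H(p)[(e_i,Ve_i)]\le C\Lambda^{-3}$ for every $i$. Since $\mathsf H$ is positive,
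\[
\nabla^2W(p)[v]\le\mathsf H(p)[v]\le C\Lambda^{-3}|\xi|^2=o(\delta^2).
\]
The same bound holds for $\nabla^2W(p+v)[v]$, because $|v|^3=o(\delta^2)$. Applying~\eqref{eq:even} at $p$ and at $p+v$, we obtain in both cases
\[
W(p+v)\le4W(p)+o(\delta^2),\qquad W(p)\le4W(p+v)+o(\delta^2).
\]
Raising these inequalities to the power $\alpha\ge1/2$ gives~\eqref{eq:straight}.
\end{proof}

\subsection{Primitive recovery sequences}
We now replace a map of finite energy by $\BV$-maps. Their variation is controlled for the non-degenerate weight $G+\delta$, while they stay in the wells to the much higher precision $\delta^6$. Both properties are needed for Theorem~\ref{thmA}.

\begin{proposition}\label{prop:primitive}
Let $u\in\GBV_g$ with $\lambda_u(\Omega)<\infty$, and put $J^\delta:=\{x\in\Jcal_u\colon d_x(u^-,u^+)>\sqrt\tau\}$. There are $v_\delta\in\BV(\Omega;\R^m)$ and Borel sets $P^\delta\subset\Pcal_u$ such that, as $\delta\to0$:
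\begin{enumerate}[\upshape(i)]
\item $v_\delta\to u$ in $\Lp^1$, and $G(x,v_\delta(x))\le C\delta^6$ for almost every $x$ with $g(x,u(x))=0$.
\item On $P^\delta$ we have $\widetilde v_\delta=\ut$ and $\Dt v_\delta=\Dt u$. Outside $P^\delta$ we have $|\widetilde v_\delta|\le R$ almost everywhere with respect to $\Ld+|\Dt v_\delta|$, and $G(\cdot,v_\delta)\le C\sqrt\tau$ almost everywhere.
\item At $\Hd$-almost every point of $\Jcal_u\cup\Jcal_{v_\delta}$, either $v_\delta^+=u^+$, or both have length at most $R$ and $d_x^\delta(v_\delta^+,u^+)\le C\tau$. The same holds for the other trace. Here $\Jcal_{v_\delta}$ is the usual jump set, and $u^\pm:=\ut$ outside $\Jcal_u$.
\item The measures
\[
\mu_\delta:=(G(\cdot,\widetilde v_\delta)+\delta)|\Dt v_\delta|+d_x^\delta(v_\delta^-,v_\delta^+)\,\Hd\restrict\Jcal_{v_\delta}
\]
satisfy $\mu_\delta(\Omega\setminus(P^\delta\cup J^\delta))\to0$.
\end{enumerate}
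\end{proposition}

\begin{proof}
The sets
\[
S^\delta:=(\Jcal_u\setminus J^\delta)\cup\{x\in\Pcal_u\colon G(x,\ut(x))\le C\sqrt\tau\}
\]
decrease to the empty set, so $\lambda_u(S^\delta)\to0$. Take the maps $a_j$ and points $b_j$ from Lemma~\ref{lem:cover}, and the cubes from Lemma~\ref{lem:straight}.

\emph{Step 1: Choice of the clusters.} Fix a cube $Q$, let $U:=\Omega\cap\operatorname{int}Q$, and apply Lemma~\ref{lem:balls} at $x_Q$. For $B\in\Bcal_t$ put
\[
E_B:=\{x\in U\colon u(x)\in\Psi_x(B)\},\qquad E_{B,j}:=\{x\in U\colon a_j(x)\in\Psi_x(B)\}.
\]
By~\eqref{eq:straight}, $G(x,\cdot)\le C\sqrt\tau$ on $\Psi_x(B)$, and $G(x,\cdot)\ge\delta/C$ outside the union of these sets. In particular $\Psi_x(B)\subset\{|y|<R\}$ and $E_{B,j}\subset D_j$. Consider
\begin{align*}
I(t):={}&\sum_{B\in\Bcal_t}r_B\Hd(U\cap\partial^*E_B\setminus\Jcal_u)+\sum_{B\in\Bcal_t}\sum_jr_B\Hd(U\cap\partial^*E_{B,j})\\
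&+\int_{U\cap\Jcal_u\setminus J^\delta}\Delta_t(\Psi_x^{-1}u^-,\Psi_x^{-1}u^+)\dd\Hd .
\end{align*}
We claim that
\begin{equation}\label{eq:I}
\int_0^1I(t)\dd t\le C\lambda_u(U\cap S^\delta)+C\sqrt\tau\Bigl(N\delta^{-1/4}|U|+\sum_j|Da_j|(U)\Bigr)=:m_Q .
\end{equation}

The functions $\Phi_i(x,y):=\varphi_i(\Psi_x^{-1}y)$ are locally constant in $y$ where $G<\delta/C$. They extend to members of $\Tcal$: compose with the nearest-point projection onto $Q$ and cut off very close to $Q$. So $\Phi_i(\cdot,u)$ is of bounded variation, and the $E_B$ are sublevel sets of these functions. By Lemma~\ref{lem:balls}(ii) and the coarea formula, the first term of $I$ has integral $\sum_i|\Dt[\Phi_i(\cdot,u)]|(U)$.

By locality, the $i$th of these measures is concentrated on the set where $\Psi_x^{-1}\ut\in A_i$. These sets are disjoint and lie in $\Pcal_u\cap S^\delta$. On them, \eqref{eq:chain} applied to $u_{(k)}$ bounds the measures by $C\lambda_u+C\sqrt\tau\delta^{-1/4}\Ld$.

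Similarly, the second term of $I$ has integral $\sum_{i,j}|D[\Phi_i(\cdot,a_j)]|(U)$. As the annuli are disjoint, \eqref{eq:phii} gives
\[
\sum_i|D[\Phi_i(\cdot,a)]|(U)\le C\sqrt\tau\bigl(\delta^{-1/4}|U|+|Da|(U)\bigr)
\]
for smooth maps $a$, and hence by approximation for $a=a_j$. The third term is handled by Lemma~\ref{lem:balls}(iii) and~\eqref{eq:transfer}. This proves~\eqref{eq:I}.

Note that $\sum_Qm_Q\to0$, since $\sqrt\tau N\delta^{-1/4}\to0$. Fix $t$ such that $I(t)\le2m_Q$, the sets $E_B$ and $E_{B,j}$ have finite perimeter in $\Omega$, and for $\Hd$-almost every $x\in U\cap\Jcal_u$ neither of the points $\Psi_x^{-1}u^\pm(x)$ is at $\rho$-distance exactly $r_B$ from the centre of a ball $B\in\Bcal_t$. The last two conditions hold for almost every $t$.

\emph{Step 2: Definition of $v_\delta$.} Let $\overline u_Q$ be the mean of $u$ over $U$, and order the indices $j$ by increasing $|b_j-\overline u_Q|$. For $x\in E_B$, let $v_\delta(x):=a_j(x)$ for the first $j$ with $x\in E_{B,j}$. If there is no such $j$, let $v_\delta(x)$ be the image of the centre of $B$ under $\Psi_x$. On $E:=U\setminus\bigcup_BE_B$ let $v_\delta:=u$, which equals $u_{(k)}$ there for large $k$. Doing this in every cube defines $v_\delta\in\BV(\Omega;\R^m)$. Let $P^\delta$ consist of the points of $\Pcal_u$ which lie in some $U$ and at which $E$ has density one. Then (ii) holds by locality.

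By~\eqref{eq:transfer}, $d_x^\delta(v_\delta(x),u(x))\le C\tau$ almost everywhere. The distance $d_x^\delta$ is continuous in $x$, so this and~\eqref{eq:dist} give~(iii).

Suppose that $g(x,u(x))=0$, and take $j$ as in Lemma~\ref{lem:cover}(ii) for $y=u(x)$. The component of $\{G(x,\cdot)\le C\delta^6\}$ containing $u(x)$ and $a_j(x)$ is covered by the disjoint compact sets $\Psi_x(B)$, and so lies in one of them. Therefore $v_\delta(x)=a_{j'}(x)$ for an index $j'$ with $|b_{j'}-\overline u_Q|\le|b_j-\overline u_Q|$. Consequently
\[
G(x,v_\delta(x))\le C\delta^6,\qquad|v_\delta(x)-u(x)|\le2|u(x)-\overline u_Q|+o(1).
\]
The last expression tends to zero in $\Lp^1(\Omega)$, because the cubes shrink. Where $g(x,u(x))>0$, we have $v_\delta(x)=u(x)$ for small $\delta$, and always $|v_\delta-u|\le2R$. This proves~(i).

\emph{Step 3: Proof of \textup{(iv)}.} On $U\setminus P^\delta$, the diffuse part of $\mu_\delta$ is at most $C\sqrt\tau(\sum_j|Da_j|+\delta^{-1/4}\Ld)$, so its mass is at most $Cm_Q$. Up to an $\Hd$-null set, the jump points of $v_\delta$ in $U\setminus J^\delta$ are of four kinds. We estimate the cost $d_x^\delta(v_\delta^-,v_\delta^+)$ for each, using~\eqref{eq:transfer}.
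\begin{enumerate}[(a)]
\item Some $E_B$ has density one at $x$, and $x\in\partial^*E_{B,j}$ for some $j$. Both traces lie in $\Psi_x(B)$, and the cost is at most $Cr_B$.
\item Some $E_B$ has density one at $x$, and the jump is that of a single $a_j$. The cost is at most $C\sqrt\tau|a_j^+-a_j^-|$: use the straight segment if $|a_j^+-a_j^-|\le\sqrt\tau$, and the bound $Cr_B\le C\tau$ otherwise.
\item $x\in\partial^*E_B\setminus\Jcal_u$ for some $B$. Then $\ut(x)$ and both traces lie in $\Psi_x(B)$, and the cost is at most $Cr_B$.
\item $x\in\Jcal_u$, and no $E_B$ has density one at $x$. By the choice of $t$, the sets $[\Psi_x^{-1}u^\pm]_t$ are distinct and contain $\Psi_x^{-1}v_\delta^\pm$. The cost is at most $C\Delta_t(\Psi_x^{-1}u^-,\Psi_x^{-1}u^+)$.
\end{enumerate}
These jumps contribute at most $CI(t)+Cm_Q\le Cm_Q$. It remains to consider the faces of the cubes. By (iii) and~\eqref{eq:dist}, at almost every jump point we have
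\begin{equation}\label{eq:faces}
d_x^\delta(v_\delta^-,v_\delta^+)\le2d_x(u^-,u^+)+C\tau .
\end{equation}
The faces have total area $o(1/\tau)$. Their contribution outside $J^\delta$ is thus at most $2\lambda_u(S^\delta)+o(1)$.
\end{proof}

\subsection{Relaxation}

\begin{proof}[Proof of Theorem~\ref{thmB}]
Since $\Pcal_u$ and $\Jcal_u$ are disjoint, the lower bounds follow from Lemma~\ref{lem:compact} and Propositions~\ref{prop:diffuse} and~\ref{prop:jump}. We prove that $\Fcal_{**}[u]\le\Fbar[u]$ when the right-hand side is finite.

By Proposition~\ref{prop:primitive}(iii), at almost every jump point of $v_\delta$ outside $J^\delta$, either $v_\delta^\pm=u^\pm$ or both traces have length at most $R+1$. Using~\eqref{eq:K} and the other assertions of that proposition, we get
\[
\Fbar[v_\delta]\le\Fbar[u]+C\tau\Hd(J^\delta)+C\mu_\delta(\Omega\setminus(P^\delta\cup J^\delta))+C\sqrt\tau\le\Fbar[u]+o(1),
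\]
because $\sqrt\tau\,\Hd(J^\delta)\le\lambda_u(\Omega)$. As $\Fcal_{**}$ is lower semicontinuous, it suffices to treat maps $v\in\BV$ with $\Fbar[v]<\infty$.

For almost every $t>R$, the map $v^t:=v\one_{\{|v|<t\}}$ belongs to $\BV\cap\Lp^\infty$, and
\[
\Fbar[v^t]\le\Fbar[v]+C|\{|v|\ge t\}|+C\int_{\Omega\cap\partial^*\{|v|<t\}}d_x^g(v^-,0)\dd\Hd,
\]
where $v^-$ is the trace from $\{|v|<t\}$. We average the last integral over $t\in(M,2M)$. By (G1), $d_x^g(y,0)\le C|y|g(x,y)$ for $|y|\ge R$. By the coarea formula, the points outside $\Jcal_v$ therefore contribute at most $C\int_{\{|\widetilde v|\ge M\}}g(x,\widetilde v)\dd|\Dt v|$.

At a jump point with $|v^-|<t<|v^+|$, an almost shortest path from $v^-$ to $v^+$ first meets the sphere of radius $t$ at some point $y_t$. Then
\[
d_x^g(v^-,0)\le2d_x^g(v^-,v^+)+CMg(x,y_t).
\]
The integral of $g(x,y_t)$ in $t$ is at most $2d_x^g(v^-,v^+)$. So the jump points contribute at most $C\int d_x^g(v^-,v^+)\dd\Hd$, taken over those with $\max|v^\pm|>M$. Both contributions vanish as $M\to\infty$. Hence $\liminf_{t\to\infty}\Fbar[v^t]\le\Fbar[v]$, and Theorem~\ref{thm:RS} completes the proof.
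\end{proof}

\subsection{The sharp-interface limit}
Fix $u$ with $\Ecal_0[u]<\infty$. Then $|u|\le R$, and $\lambda_u$ is finite and concentrated on $\Jcal_u$.

\begin{lemma}\label{lem:crude}
Let $U\subset\Omega$ be an $L$-bi-Lipschitz image of an open cube. There are $w_\eps\in\W^{1,2}(U;\R^m)$ such that $|w_\eps|\le C$, $w_\eps\to u$ in $\Lp^1(U)$, and for every open $U'\subset U$ the energy on $U'$ satisfies
\[
\limsup_{\eps\to0}\Ecal_\eps[w_\eps;U']\le C_L\lambda_u(U\cap\overline{U'}).
\]
\end{lemma}

\begin{proof}
Let $\delta:=\eps^{1/11}$, and take $v:=v_\delta$ from Proposition~\ref{prop:primitive}. By (iv) and~\eqref{eq:faces}, $\mu_\delta\le C\lambda_u$ up to a measure whose mass tends to zero. Below we use only this, assertion~(i), and the Lipschitz continuity of $G$. So we may change variables and assume that $U$ is a cube.

Divide $U$ into cubes $q$ of side $\ell\in[\delta^6/2,\delta^6]$. The distances $d_x^\delta$ are comparable to each other as $x$ ranges over the interior $A$ of the union of two cubes with a common face. If $\rho$ is any one of them, \eqref{eq:chain} gives $|D(\varphi\circ v)|\le C\mu_\delta$ on $A$ for every $\varphi$ which is $1$-Lipschitz with respect to $\rho$. By one-dimensional slicing,
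\[
\fint_A\fint_A\rho(v(x),v(x'))\dd x\dd x'\le C\ell^{1-d}\mu_\delta(A),
\]
and likewise for $A=q$. We can therefore choose $x_q\in q$ such that $v_q:=v(x_q)$ satisfies $G(x_q,v_q)\le C\ell$ and $\fint_qd_{x_q}^\delta(v,v_q)\dd x\le C\ell^{1-d}\mu_\delta(q)$. For the face $e$ between $q$ and $q'=q+\ell e_i$, the triangle inequality gives
\begin{equation}\label{eq:ce}
c_e:=d^\delta_{x_q}(v_q,v_{q'})\le C\min\{1,\ell^{1-d}\mu_\delta(A)\}.
\end{equation}
Since $\delta|y-y'|\le d_x^\delta(y,y')$, the step function with values $v_q$ is within $C\ell\mu_\delta(U)/\delta$ of $v$ in $\Lp^1$.

Let $\gamma_e$ follow a $d_{x_q}^\delta$-geodesic from $v_q$ to $v_{q'}$ at speed $(G(x_q,\cdot)+\delta)/\eps$ and then stay at $v_{q'}$. Its length is at most $c_e/\delta$. So it arrives before a time $b:=C\eps/\delta^2=C\delta^9$ which is independent of $e$ and much smaller than $\ell$.

Let $(\chi_q)$ be the tensor product of the piecewise affine partitions of unity whose transitions occur on the intervals of length $b$ following each interior grid point. For a face $e\subset\{x_i=t\}$ as above, let $\chi_e$ be the product of the factors of $\chi_q$ other than the $i$th. Let $\beta_e(x_i)$ be the difference between $\gamma_e(x_i-t)$ and the affine interpolation from $v_q$ to $v_{q'}$ for $t\le x_i\le t+b$, and zero otherwise. Define
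\[
w_\eps:=\sum_q\chi_qv_q+\sum_e\chi_e\beta_e .
\]
These maps are Lipschitz and uniformly bounded, and they converge to $u$ in $\Lp^1$. We estimate the energy in a cube $q$, writing $c_q$ for the sum of the $c_e$ over the faces within distance $C\ell$ of $q$.

Where no coordinate lies in a transition interval, $w_\eps=v_q$ and $G(x,w_\eps)\le C\ell$. Where exactly one does, $w_\eps$ follows some $\gamma_e$, and the moving part of this path contributes at most $Cc_e\ell^{d-1}$. The remaining region has measure at most $Cb^2\ell^{d-2}$. On it $|w_\eps-v_q|\le C\min\{1,c_q/\delta\}$ and $|\nabla w_\eps|\le C\sum_e|\gamma_e'|+Cc_q/(\delta b)$. Altogether,
\begin{align*}
\Ecal_\eps[w_\eps;q]&\le C\Bigl(\frac{\ell^2}\eps+\eps\Bigr)|q|+Cc_q\ell^{d-1}\Bigl(1+\frac{b^2}{\eps\ell\delta}+\frac\eps{\ell\delta^2}\Bigr)\\
&\le C\delta|q|+Cc_q\ell^{d-1}.
\end{align*}
Now sum over the cubes meeting $U'$ and use~\eqref{eq:ce}.
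\end{proof}

\begin{proof}[Proof of Theorem~\ref{thmA}]
If $\Ecal_{\eps_j}[u_j]$ is bounded, then so is $\int_\Omega g(x,u_j)|\nabla u_j|\dd x$, and $|\{|u_j|\ge R\}|\to0$. Poincar\'e's inequality for $(|u_j|-R)_+$ gives a bound in $\Lp^1$. Thus (i) follows from Lemma~\ref{lem:compact}. Assertion (ii) follows from Proposition~\ref{prop:jump} and the remarks at the start of its proof.

For (iii) we may assume that $\Ecal_0[u]<\infty$. For open $U\subset\Omega$, let $\Ecal''(U)$ be the infimum of $\limsup_{\eps\to0}\Ecal_\eps[w_\eps;U]$ over uniformly bounded families with $w_\eps\to u$ in $\Lp^1(U)$. Repeated use of Lemma~\ref{lem:glue} gives
\begin{equation}\label{eq:subadd}
\Ecal''(\Omega)\le\sum_i\Ecal''(O_i\cap\Omega)\qquad\text{for every finite open cover }(O_i)\text{ of }\overline\Omega .
\end{equation}

\emph{Step 1: A sharp bound near a typical jump point.} For $\Hd$-almost every $x_0\in\Jcal_u$ there is a $\C^1$-hypersurface $\Gamma$ through $x_0$, with normal $\nu=n_u(x_0)$, such that $\lambda_u(B(x_0,r)\setminus\Gamma)=o(r^{d-1})$. Fix such a point at which Proposition~\ref{prop:fine}(i) holds, and put $a:=u^-(x_0)$, $b:=u^+(x_0)$. We claim that
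\begin{equation}\label{eq:sharp}
\limsup_{r\to0}\frac{\Ecal''(B(x_0,r))}{\omega_{d-1}r^{d-1}}\le\sigma(x_0,a,b,\nu),
\end{equation}
where $\omega_{d-1}$ is the volume of the unit ball of $\R^{d-1}$.

Choose coordinates $x=(x',x_d)$ along the edges of $Q_\nu$, with $x_0=0$ and $\nu=e_d$. Write $\Gamma=\{s=0\}$, where $s(x)-x_d$ is a $\C^1$-function of $x'$ vanishing to first order at $0$. Lemma~\ref{lem:crude} gives families $w_\eps^\pm$ on
\[
U^\pm:=\{x\colon x'\in(-r,r)^{d-1},\ 0<\pm s(x)<2r\},
\]
bounded independently of $r$, whose limiting energies are $o(r^{d-1})$.

Fix $\theta>0$. By~\eqref{eq:dist}, choose $t>0$ such that $\phi:=\ud_0^t(\cdot,b)$ satisfies $d_0(\cdot,b)\le2\phi+\theta$. For small $r$ we have $|\nabla\phi|\le2G(x,\cdot)$ for all $x\in U^+$. Hence the integral of $\phi(w_\eps^+)$ in $x'$ over any level set of $s$ is at most
\[
\frac1{2r}\int_{U^+}\phi(w_\eps^+)\dd x+C\Ecal_\eps[w_\eps^+;U^+].
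\]
The upper limit of this expression as $\eps\to0$ is $o(r^{d-1})$.

Let $(\psi,\eta)$ be optimal up to $\theta$ in the definition of $\sigma(x_0,a,b,\nu)$, and put $T_0:=1/(2\eta)$. Apply Lemma~\ref{lem:cut} to $w_\eps^+$ with $c=b$, with $\eps$ in place of $\eta$, with $S=T\eps$, and with the function $(T_0+2T)\eps-s$. The resulting map equals $b$ for $s\le T_0\eps$ and $w_\eps^+$ for $s\ge(T_0+2T)\eps$. By the preceding paragraph, its limiting energy on the modified region, with $x$ frozen, is at most
\[
C\theta r^{d-1}+C_\theta\,o(r^{d-1}).
\]
Since $G(x,\cdot)^2\le2G_0^2+Cr^2$, unfreezing $x$ changes this bound only by a constant factor and a term $C(T_0+T)r^{d+1}$.

Treat $w_\eps^-$ in the same way with $c=a$. On the layer $\{|s|\le T_0\eps\}$ use the map $\psi(\eta(x',s(x))/\eps)$, which matches the values $a$ and $b$. By periodicity and~\eqref{eq:rec}, its limiting energy in $B(x_0,r)$ is at most $(\sigma(x_0,a,b,\nu)+\theta+o(1))\omega_{d-1}r^{d-1}$. Letting $r\to0$ and then $\theta\to0$ proves~\eqref{eq:sharp}.

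\emph{Step 2: Conclusion.} Fix a finite open cover $(O_i)$ of $\overline\Omega$ such that each $O_i\cap\Omega$ is a bi-Lipschitz image of a cube, and let $\theta>0$. The finite measure $\Sigma:=\sigma(\cdot,u^-,u^+,n_u)\Hd\restrict\Jcal_u$ has $(d-1)$-dimensional density $\sigma(x,u^-,u^+,n_u)>0$ at $\lambda_u$-almost every $x$. By~\eqref{eq:sharp} and the Vitali--Besicovitch Covering Theorem, there are finitely many disjoint open balls $B_k\Subset\Omega$ such that
\[
\Ecal''(B_k)\le(1+\theta)\Sigma(B_k),\qquad\lambda_u\Bigl(\Omega\setminus\bigcup_kB_k\Bigr)<\theta .
\]
Choose a compact set $F\subset\bigcup_kB_k$ with $\lambda_u(\Omega\setminus\operatorname{int}F)<\theta$. Apply~\eqref{eq:subadd} to the cover formed by the balls $B_k$ and the sets $O_i\setminus F$, and use Lemma~\ref{lem:crude} on the latter. This gives
\[
\Ecal''(\Omega)\le(1+\theta)\Ecal_0[u]+C\theta .
\]
Together with (ii), a diagonal argument now proves (iii).
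\end{proof}

\end{document}
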